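\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Powers of transitive spaces of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear space $\cL$ of $n\times n$ matrices over an algebraically closed field is transitive if every nonzero vector can be sent to every vector by some member of $\cL$. Davidson, Marcoux, and Radjavi asked for the least $r$ such that the products of $r$ members of $\cL$ span all matrices, and their work gives $r\le n$.

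We show that $r\le(\sqrt2+o(1))\sqrt{n\ln n}$. It follows that two-sided dimension expanders generate the matrix algebra with words of length $O(\sqrt n\,(\ln n)^{3/2})$.

We also use transitive spaces to prove Paz's conjecture for generating sets whose span contains a nonzero matrix of rank at most two.
\end{abstract}

\keywords{Transitive space, length of an algebra, Paz's conjecture, dimension expander.}
\subjclass[2020]{15A30, 47L05, 16S50}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be an algebraically closed field and let $\cL$ be a linear subspace of $M_n(F)$. We say that $\cL$ is \emph{transitive} if $\cL v=F^n$ for every nonzero vector $v$. More generally, for $1\le k\le n$, it is \emph{$k$-transitive} if any $k$ linearly independent vectors can be sent to any $k$ prescribed vectors by a single member of $\cL$. Such spaces arise in operator theory \cite{Az,DMR} and, as $1$-generic matrices, in algebraic geometry \cite{Ei}. Burnside's theorem says that a transitive \emph{algebra} is all of $M_n(F)$. A transitive space, on the other hand, can have dimension as small as $2n-1$, and one would like to know how quickly its products fill up the matrix algebra.

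Write $\cL^j$ for the span of all products of exactly $j$ members of $\cL$, and define the \emph{exponent} of $\cL$ by
$$e(\cL):=\min\{j\ge 1\colon \cL^j=M_n(F)\}.$$
Davidson, Marcoux, and Radjavi \cite{DMR} showed that the square of a transitive space need not be $M_n(F)$. They asked how large the exponent can be and, in particular, whether it ever exceeds $3$. They also proved that degrees of transitivity add under multiplication, which gives $e(\cL)\le\lceil n/k\rceil$ when $\cL$ is $k$-transitive. To our knowledge, no sublinear bound has been published. Our main result replaces $n/k$ by roughly its square root.

\begin{theorem}\label{thm:1}
Let $\cL$ be a $k$-transitive subspace of $M_n(F)$ and put $N=n/k$. Then for every integer $t$ with $1\le t\le N$ we have
\begin{equation}\label{eq:main}
e(\cL)\le \frac Nt+t\ln\frac Nt+\frac{3t+1}{2}.
\end{equation}
In particular, $e(\cL)\le(\sqrt2+o(1))\sqrt{N\ln N}$ as $N\to\infty$, uniformly in $F$, $k$, and $\cL$.
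\end{theorem}

The exponent is closely tied to the length problem for matrix algebras. Suppose that $S$ generates $M_n(F)$ as a unital algebra, and let $W_j$ be the span of the words in $S$ of length at most $j$, including the empty word. The \emph{length} $\ell(S)$ is the least $j$ with $W_j=M_n(F)$. Paz \cite{Paz} conjectured that $\ell(S)\le 2n-2$. After the bounds $O(n^{3/2})$ of Pappacena \cite{Pap} and $O(n\log n)$ of Shitov \cite{Sh}, Vorotnikov, Glebskii, Shipova, and Afanasev \cite{VGSA} have recently shown that $\ell(S)\le(3/\sqrt2)n-2$.

For $n\ge2$ the space $W_{n-1}$ is always transitive, and we let $\tau(S)$ be the least $j$ for which $W_j$ is transitive. This number is often much easier to estimate than the length, since it involves only one vector at a time. For instance, call $S$ a \emph{two-sided $\varepsilon$-expander} if
$$\dim W_1Y\ge(1+\varepsilon)\dim Y$$
for every subspace $Y$ of $F^n$ of dimension at most $n/2$, and the same holds for the set of transposes of $S$. Adjoining transposes to a dimension expander, such as those of \cite{LZ,BY}, produces a set of this kind.

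\begin{theorem}\label{thm:2}
If $S$ generates $M_n(F)$, then
$$\ell(S)\le(\sqrt2+o(1))\,\tau(S)\sqrt{n\ln n}.$$
In particular, for fixed $\varepsilon>0$, a two-sided $\varepsilon$-expander has length $O(\sqrt n\,(\ln n)^{3/2})$.
\end{theorem}

Paz's bound is known to hold when $S$ contains a nonderogatory matrix \cite{GLMS}, and when $S$ is a set of complex matrices containing one of rank one \cite{Lo}. The dimension count behind the product theorem of \cite{DMR} allows us to treat rank two as well. Here the field is arbitrary.

\begin{theorem}\label{thm:3}
Let $E$ be any field, let $n\ge2$, and let $S$ generate $M_n(E)$. If $m\ge1$ and $W_m$ contains a nonzero matrix of rank at most two, then $\ell(S)\le 2n-3+m$. In particular, Paz's conjecture holds whenever the span of $S\cup\{I\}$ contains such a matrix.
\end{theorem}

These results leave two things undone. Theorem \ref{thm:1} is an upper bound only, so it does not determine the largest possible exponent. We also do not improve the bound of \cite{VGSA} for arbitrary generating sets.

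The paper is organized as follows. In \S\ref{sec:trans} we collect the known facts about transitive spaces that we need, with proofs. In \S\ref{sec:delay} we attach a number, the delay, to a pair of subspaces of $F^n$, and we establish its two basic properties. These are combined in \S\ref{sec:proof} to prove Theorems \ref{thm:1} and \ref{thm:2}. Theorem \ref{thm:3} is proved in \S\ref{sec:two}. We give some examples in \S\ref{sec:ex} and close with a question in \S\ref{sec:end}.

\section{Transitive spaces}\label{sec:trans}

We shall need rectangular matrices. Let $M_{p\times q}$ denote the space of $p\times q$ matrices over $F$, and identify its dual with $M_{q\times p}$ by means of the pairing $(A,Z)\mapsto\tr(ZA)$. For an integer $k\ge1$, a subspace $\cL$ of $M_{p\times q}$ is \emph{$k$-transitive} if $\cL^\perp$ contains no nonzero matrix of rank at most $k$.

This agrees with the definition in the introduction. Indeed, for $\xi\in M_{q\times k}$ of rank $k$, we have $\cL\xi\ne M_{p\times k}$ exactly when $\xi Y\in\cL^\perp$ for some nonzero $Y\in M_{k\times p}$, and every nonzero matrix of rank at most $k$ has the form $\xi Y$. Note that if $k\ge\min(p,q)$, then the only $k$-transitive subspace is $M_{p\times q}$ itself.

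The first lemma is standard; see \cite{Az,DMR,Ei}.

\begin{lemma}\label{lem:basic}
Let $\cL$ be a subspace of $M_{p\times q}$ and let $1\le s\le\min(p,q)$.
\begin{enumerate}
\item[(a)] If $\dim\cL>(p-s)(q-s)$, then $\cL$ contains a nonzero matrix of rank at most $s$.
\item[(b)] If $\cL$ is $s$-transitive, then $\dim\cL\ge s(p+q-s)$.
\item[(c)] If $\cL$ is $k$-transitive, $\eta\in M_{p'\times p}$ has rank $p'\ge1$, and $\xi\in M_{q\times q'}$ has rank $q'\ge1$, then $\eta\cL\xi$ is a $k$-transitive subspace of $M_{p'\times q'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrices of rank at most $s$ form an irreducible closed cone of codimension $(p-s)(q-s)$. Since $F$ is algebraically closed, this cone meets every linear subspace of larger dimension in a nonzero point, which is (a). Applying (a) to $\cL^\perp$ gives (b). For (c), observe that $Y$ is orthogonal to $\eta\cL\xi$ if and only if $\xi Y\eta$ is orthogonal to $\cL$, and that $Y$ and $\xi Y\eta$ have the same rank.
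\end{proof}

The second lemma is the product theorem of Davidson, Marcoux, and Radjavi \cite{DMR}. A product of subspaces will always mean the span of the products of their elements.

\begin{lemma}\label{lem:prod}
If $\cL,\cM\subseteq M_n(F)$ are $k$-transitive and $l$-transitive respectively, then $\cL\cM$ is $(k+l)$-transitive.
\end{lemma}

\begin{proof}
Suppose that $Z\in(\cL\cM)^\perp$ has rank $s$ with $1\le s\le k+l$. Write $Z=\xi\eta$, where $\xi\in M_{n\times s}$ and $\eta\in M_{s\times n}$ have rank $s$. Since $\tr(ZAB)=\tr\bigl((\eta A)(B\xi)\bigr)$, the spaces $\eta\cL$ and $\cM\xi$ are orthogonal, so their dimensions add up to at most $sn$.

Put $k'=\min(k,s)$ and $l'=\min(l,s)$. By Lemma \ref{lem:basic}, the same sum is at least
$$(k'+l')n+k'(s-k')+l'(s-l').$$
Now $k'+l'\ge s$, and if equality holds then $k'(s-k')=k'l'>0$. Thus the sum exceeds $sn$, a contradiction.
\end{proof}

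\section{The delay of a pair of subspaces}\label{sec:delay}

Rather than follow the growth of $\dim\cL^j$ directly, we compare two events. The first is that $\cL^j$ maps onto the matrices with values in a small quotient of $F^n$, and this happens early. The second is that $\cL^j$ contains a nonzero matrix with values in a small subspace of $F^n$, and this happens only shortly before $\cL^j$ is everything. The delay measures the time between the two.

\begin{notation}\label{not}
We use the following notation in this section and the next.
\begin{enumerate}
\item We let $V=F^n$ and $M=M_n(F)$, and we let $\cL$ be a $k$-transitive subspace of $M$.
\item For a subspace $Y$ of $V$, we let $M(Y)=\{X\in M\colon XV\subseteq Y\}$. This space has dimension $n\dim Y$.
\item A \emph{pair of order $d$} is a pair $(K,H)$ of subspaces of $V$ with $\dim K=\dim V/H=d$. The \emph{compression} of $A\in M$ to the pair is the map $K\to V/H$ given by $v\mapsto Av+H$.
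\item For $j\ge1$ we let
$$a_j(K)=\dim\frac{M(K)}{\cL^j\cap M(K)},\qquad b_j(H)=\dim\frac{M}{\cL^j+M(H)}.$$
\end{enumerate}
\end{notation}

By Lemma \ref{lem:prod}, the space $\cL^j$ is $kj$-transitive. Hence $\cL^j=M$ whenever $kj\ge n$, and then $a_j(K)=b_j(H)=0$. We may therefore define the \emph{delay} of a pair by the finite sum
\begin{equation}\label{eq:delay}
\Delta(K,H):=\frac1n\sum_{j\ge1}\bigl(a_j(K)-b_j(H)\bigr).
\end{equation}
The pair $(V,0)$ has order $n$ and delay $0$, because $a_j(V)$ and $b_j(0)$ both equal the codimension of $\cL^j$.

We first show that a pair of small order and small delay forces the exponent to be small.

\begin{proposition}\label{prop:lower}
Let $t$ be a positive integer and let $(K,H)$ be a pair of order $T=kt$. Then
$$e(\cL)\le\frac{\Delta(K,H)}{T}+\frac{3t+3}{2}.$$
\end{proposition}

\begin{proof}
We begin with the numbers $b_j(H)$. Let $s=\min(kj,T)$, and choose a subspace $H_1\supseteq H$ of codimension $s$. Every matrix orthogonal to $M(H_1)$ vanishes on $H_1$, and so has rank at most $s$. As $\cL^j$ is $kj$-transitive, it follows that $\cL^j+M(H_1)=M$. Therefore
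$$b_j(H)\le\dim\frac{M(H_1)}{M(H)}=(T-s)n.$$
Summing over $j$ gives
\begin{equation}\label{eq:b}
\sum_{j\ge1}b_j(H)\le n\sum_{j=1}^{t-1}k(t-j)=\frac{nT(t-1)}2.
\end{equation}

Next suppose that $\cL^j\cap M(K)$ contains a nonzero matrix $X$, say of rank $s\le T$. Write $X=\xi\eta$, where $\xi\in M_{n\times s}$ and $\eta\in M_{s\times n}$ have rank $s$. The space $\eta\cL^t$ is $T$-transitive by Lemma \ref{lem:basic}(c), so it is all of $M_{s\times n}$. Hence $X\cL^t$ contains every matrix $vw$, where $v$ is a fixed nonzero column of $\xi$ and $w$ is an arbitrary row vector. Since $\cL v=V$, we obtain $\cL X\cL^t=M$, and so $j+t+1\ge e(\cL)$.

Thus $a_j(K)=Tn$ for $1\le j\le e(\cL)-t-2$. The remaining $a_j(K)$ are nonnegative, and so
\begin{equation}\label{eq:a}
\sum_{j\ge1}a_j(K)\ge nT\bigl(e(\cL)-t-2\bigr).
\end{equation}
Subtracting (\ref{eq:b}) from (\ref{eq:a}) gives $\Delta(K,H)\ge T\bigl(e(\cL)-(3t+3)/2\bigr)$, as required.
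\end{proof}

To produce such pairs, we pass to the kernel and cokernel of a compression. The next lemma bounds the cost of doing so.

\begin{lemma}\label{lem:step}
Let $(K,H)$ be a pair of order $d$, let $D\ge1$, and suppose that the compression of $A\in\cL^D$ to this pair has rank $\rho$. Put
$$K'=\{v\in K\colon Av\in H\},\qquad H'=H+AK.$$
Then $(K',H')$ is a pair of order $d-\rho$, and
$$\Delta(K',H')\le\Delta(K,H)+D\rho.$$
\end{lemma}

\begin{proof}
The kernel of the compression is $K'$ and its image is $H'/H$, so $K/K'$ and $H'/H$ both have dimension $\rho$. This gives the assertion about the order. For $j\ge1$ put
$$P_j=\frac{\cL^j\cap M(K)}{\cL^j\cap M(K')},\qquad Q_j=\frac{\cL^j\cap M(H')}{\cL^j\cap M(H)}.$$
Counting dimensions, we find that
\begin{equation}\label{eq:PQ}
a_j(K)-a_j(K')=\rho n-\dim P_j,\qquad b_j(H)-b_j(H')=\rho n-\dim Q_j.
\end{equation}

If $X\in\cL^j\cap M(K)$, then $AX\in\cL^{j+D}\cap M(H')$. Moreover, $AX$ lies in $M(H)$ if and only if $X$ lies in $M(K')$. Left multiplication by $A$ therefore induces an injective map $P_j\to Q_{j+D}$, and (\ref{eq:PQ}) gives
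$$a_j(K)-a_j(K')\ge b_{j+D}(H)-b_{j+D}(H').$$
We sum this over $j\ge1$. The right side then omits the $D$ terms $b_j(H)-b_j(H')$ with $j\le D$, each of which is at most $\rho n$ by (\ref{eq:PQ}). Hence
$$\sum_{j\ge1}\bigl(a_j(K)-a_j(K')\bigr)\ge\sum_{j\ge1}\bigl(b_j(H)-b_j(H')\bigr)-D\rho n.$$
The lemma follows on rearranging and dividing by $n$.
\end{proof}

\begin{remark}
Passing repeatedly to kernels and cokernels is a familiar operation on matrix spaces. Descents that trade word length against rank, with a logarithmic total cost, appear in Shitov's bound \cite{Sh}, which builds on \cite{Pap}. The feature that matters here is that the costs in Lemma \ref{lem:step} simply add. We never multiply the matrices $A$ together, and a word of length $D$ is charged only for the $\rho$ dimensions that it removes.
\end{remark}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:proof}

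We would like to descend from $(V,0)$ to a pair of order about $\sqrt n$. The difficulty is that a singular compression may have a much larger or much smaller kernel than we want. A large kernel does no harm, since we can repeat the step. To avoid a small kernel we use longer words as the order decreases.

\begin{proof}[Proof of Theorem \ref{thm:1}]
Put $T=kt$, so that $1\le T\le n$. Let $(K,H)$ be any pair of order $d>T$, and set
$$D=\left\lceil\frac{T^2}{kd}\right\rceil.$$
Since $T^2/(kd)=tT/d<t$, we have $kD\le T<d$. The compressions of the members of $\cL^D$ form a subspace of $\Hom(K,V/H)\cong M_{d\times d}$, which is $kD$-transitive by Lemmas \ref{lem:prod} and \ref{lem:basic}(c). By Lemma \ref{lem:basic}(b), its dimension is at least
$$kD(2d-kD)>kDd\ge T^2.$$
Lemma \ref{lem:basic}(a) now provides $A\in\cL^D$ whose compression has rank $\rho$ with $1\le\rho\le d-T$. Applying Lemma \ref{lem:step}, we obtain a pair $(K',H')$ whose order $d'$ satisfies $T\le d'<d$, and
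\begin{align*}
\Delta(K',H')-\Delta(K,H)&\le\Bigl(1+\frac{T^2}{kd}\Bigr)(d-d')\\
&\le\sum_{i=d'+1}^{d}\Bigl(1+\frac{T^2}{ki}\Bigr).
\end{align*}

We start with the pair $(V,0)$ and repeat this step for as long as the order exceeds $T$. The order decreases each time and never falls below $T$, so we arrive at a pair $(K,H)$ of order exactly $T$. Adding the estimates above gives
$$\Delta(K,H)\le\sum_{i=T+1}^{n}\Bigl(1+\frac{T^2}{ki}\Bigr)\le n-T+\frac{T^2}{k}\ln\frac nT.$$
Since $n/T=N/t$ and $T/k=t$, Proposition \ref{prop:lower} yields
$$e(\cL)\le\frac Nt-1+t\ln\frac Nt+\frac{3t+3}2,$$
which is (\ref{eq:main}).

Finally, for large $N$ take $t=\lceil\sqrt{2N/\ln N}\,\rceil$. Then $\ln(N/t)=(\tfrac12+o(1))\ln N$. Each of the first two terms of (\ref{eq:main}) is $(1+o(1))\sqrt{(N\ln N)/2}$, and the third is of smaller order.
\end{proof}

The statement about lengths follows quickly.

\begin{proof}[Proof of Theorem \ref{thm:2}]
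Let $\cL=W_{\tau(S)}$. Then $\cL^j=W_{j\tau(S)}$, so $\ell(S)\le\tau(S)\,e(\cL)$, and we apply Theorem \ref{thm:1} with $k=1$.

Now let $S$ be a two-sided $\varepsilon$-expander and put $j=\lceil\ln n/\ln(1+\varepsilon)\rceil$. If $v$ is a nonzero column vector, then $\dim W_iv$ grows by a factor of at least $1+\varepsilon$ at each step until it exceeds $n/2$. Hence $\dim W_jv>n/2$. In the same way $\dim wW_j>n/2$ for every nonzero row vector $w$. These two spaces cannot be orthogonal, so $wW_{2j}v\ne0$. Thus $W_{2j}$ is transitive. It follows that $S$ generates $M_n(F)$ and that $\tau(S)\le2j$, which completes the proof.
\end{proof}

\section{Generators of small rank}\label{sec:two}

In this section we prove Theorem \ref{thm:3}. Extending scalars does not change the dimensions of the spaces $W_j$, so we may work over an algebraically closed field $F$. For a nonzero vector $v$, the spaces $W_jv$ increase strictly until they reach $V=F^n$, because a repetition would give an invariant subspace. Thus $W_{n-1}$ is transitive.

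We need the theorem of Guterman, Laffey, Markova, and \v Smigoc \cite{GLMS}, and we include a short proof.

\begin{lemma}\label{lem:nd}
If $W_1$ contains a matrix $x$ with a cyclic vector, then $\ell(S)\le2n-2$.
\end{lemma}

\begin{proof}
Let $\theta_1,\ldots,\theta_n$ be the eigenvalues of $x$, listed with multiplicity. For $0\le i\le n$ put $p_i=(x-\theta_1I)\cdots(x-\theta_iI)$ and $V_i=p_iV$. Since $x$ has a cyclic vector, $V_0\supset V_1\supset\cdots\supset V_n=0$ is a complete flag. For $i<n$, the matrix $p_i$ induces a nonzero map $V\to V_i/V_{i+1}$. As $W_{n-1}$ is transitive, $p_iW_{n-1}$ maps onto $\Hom(V,V_i/V_{i+1})$. Hence the spaces $p_iW_{n-1}$ with $0\le i<n$ span $M_n(F)$, and they all lie in $W_{2n-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $z\in W_m$ have rank $\rho\in\{1,2\}$. Write $z=\xi\eta$, where $\xi\in M_{n\times\rho}$ and $\eta\in M_{\rho\times n}$ have rank $\rho$, and let $v$ be the first column of $\xi$.

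Suppose first that $W_{n-2}v=V$. We claim that $W_{n-2}\,z\,W_{n-1}=M_n(F)$, which gives $\ell(S)\le2n-3+m$. If not, some matrix $Z$ of rank $s\ge1$ is orthogonal to this space. Write $Z=\xi'\eta'$, where $\xi'\in M_{n\times s}$ and $\eta'\in M_{s\times n}$ have rank $s$. Since
$$\tr(ZAzB)=\tr\bigl((\eta'A\xi)(\eta B\xi')\bigr),$$
the spaces $\eta'W_{n-2}\xi\subseteq M_{s\times\rho}$ and $\eta W_{n-1}\xi'\subseteq M_{\rho\times s}$ are orthogonal. The first columns of the members of the first space fill $F^s$, so that space has dimension at least $s$. The second space is transitive, so it has dimension at least $\rho+s-1$ by Lemma \ref{lem:basic}. Therefore $2s+\rho-1\le\rho s$, which is false for both $\rho=1$ and $\rho=2$.

Suppose now that $W_{n-2}v\ne V$. Strict growth then forces $\dim W_jv=j+1$ for $0\le j\le n-1$. Put $v_0=v$, and choose $v_j\in W_jv\setminus W_{j-1}v$ for $1\le j\le n-2$. Since $W_{j+1}v=W_jv+W_1v_j$, the matrices $x\in W_1$ with $xv_j\in W_jv$ form a proper subspace of $W_1$ for each $j\le n-2$. The field is infinite, so we can choose $x\in W_1$ outside all of these subspaces. By induction, $v,xv,\ldots,x^jv$ span $W_jv$ for each $j\le n-1$. Thus $v$ is a cyclic vector for $x$, and Lemma \ref{lem:nd} gives $\ell(S)\le2n-2\le2n-3+m$.
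\end{proof}

\section{Examples}\label{sec:ex}

The bound (\ref{eq:main}) is explicit, and it is easy to compare with the linear bound.

\begin{example}
Take $n=10^6$, $k=1$, and $t=320$. Theorem \ref{thm:1} shows that every transitive subspace of $M_n(F)$ has exponent at most $6180$, whereas Lemma \ref{lem:prod} alone gives $10^6$.
\end{example}

A transitive space of the smallest possible dimension can still have a very small exponent.

\begin{example}
Let $n\ge2$, and let $\cL$ be the space of Toeplitz matrices, which has dimension $2n-1$. The sums along the diagonals of a rank-one matrix are the coefficients of a product of two nonzero polynomials. They cannot all vanish, so $\cL$ is transitive. If $J=\sum_{i<n}E_{i,i+1}$, then
$$(J^{\mathsf T})^aJ^b-(J^{\mathsf T})^{a+1}J^{b+1}=E_{a+1,b+1}\qquad(0\le a,b<n),$$
and so $e(\cL)=2$.
\end{example}

Some hypothesis on the field is necessary in Theorem \ref{thm:1}.

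\begin{example}
The usual copy $\cL$ of $\mathbb C$ in $M_2(\mathbb R)$ satisfies $\cL v=\mathbb R^2$ for every nonzero real vector $v$. It is a proper subalgebra, so none of its powers is $M_2(\mathbb R)$.
\end{example}

Our last example shows that Theorem \ref{thm:3} is sharp when $m=1$.

\begin{example}
Let $S=\{J,E_{n,1}\}$, with $J$ as above. Then $\ell(S)=2n-2$; see \cite[\S1.2]{VGSA}, where the sharpness of Paz's bound is credited to Laffey. Here $\tau(S)=n-1$, since $n-1$ letters are needed to carry the last standard basis vector to the first. Theorem \ref{thm:2} therefore gives nothing new for this pair.
\end{example}

\section{Concluding Remarks}\label{sec:end}

The logarithm in Theorem \ref{thm:1} comes from the harmonic sum in the descent. The square root comes from balancing two terms: the quotient $N/t$, which is the cost of the descent, and the multiple of $t$ in Proposition \ref{prop:lower}. The second term reflects the fact that we use only the additivity of transitivity in Lemma \ref{lem:prod}. An argument that goes substantially below $\sqrt n$ would seem to require faster growth of the degree of transitivity in long products. We do not know how to prove this, and so we ask the following.

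\begin{question}\label{q}
Is the exponent of a transitive subspace of $M_n(F)$ bounded by a fixed power of $\ln n$?
\end{question}

By the proof of Theorem \ref{thm:2}, a positive answer to Question \ref{q} would show that two-sided dimension expanders have polylogarithmic length.

\end{document}
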